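\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\numberwithin{equation}{section}
\newcommand\Hn{\mathbb{H}^n}
\newcommand\R{\mathbb{R}}
\newcommand\cP{\mathcal{P}}
\newcommand\cN{\mathcal{N}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\one{\mathbf{1}}
\renewcommand\Re{\operatorname{Re}}

\title[Fully nonlinear NLS on hyperbolic space]
{Fully nonlinear Schr\"odinger equations\\
on real hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the equation $i\partial_tu+\Delta u=F(t,x,u,\nabla u,\nabla^2u)$
on real hyperbolic spaces of dimension $n\ge2$.
The nonlinearity is smooth, vanishes to second order,
and is only required to keep the principal part non--parabolic.
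We prove that small data in an unweighted Sobolev space of high order
give global solutions, which scatter.
No null condition, gauge invariance, energy structure or localization is assumed.
In Euclidean space such equations are in general ill--posed in every Sobolev space,
even locally in time, because Mizohata's condition fails.
This condition fails on hyperbolic spaces as well.
We show that negative curvature reduces the damage
to an arbitrarily small loss of derivatives,
and that some loss is unavoidable.
The main tool is a global estimate for the linear equation
with small, time dependent, square integrable perturbations of order two.
As an application, $\Hn$ is asymptotically stable
under the skew mean curvature flow in $\mathbb{H}^{n+2}$.
\end{abstract}

\maketitle

\section{Introduction}

For a power nonlinearity, the small data theory of
the nonlinear Schr\"odinger equation (NLS) in $\R^n$
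rests on Strichartz estimates.
A new obstacle appears when the nonlinearity contains derivatives.
It is already visible on the linear equation
\begin{equation}\label{model}
i\,\partial_tv+\Delta v+a(x)\cdot\nabla v=0 .
\end{equation}
A wave of frequency $\lambda$ travels at speed $2\lambda$,
and its amplitude is multiplied by $\exp(-\frac12\int\Re a\cdot dx)$ along the way.
Thus $L^2$ well--posedness requires these integrals to be bounded along all rays.
This is \emph{Mizohata's condition} \cite{Mi}, see also \cite{Ic1,Ic2}.
When a quadratic equation is linearized,
$a$ has the size of the solution, which is merely square integrable.
The amplification can then reach $\exp(c\sqrt\lambda)$ in unit time.
The Euclidean theory is shaped by this fact\,:
\begin{itemize}
\item quadratic derivative equations are in general ill--posed in every $H^s$,
with an infinite loss of regularity \cite{Ch,KO};
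\item they are locally well--posed for localized data \cite{KPV1,KPV2},
or under an $\ell^1$ summability condition in space \cite{MMT1};
\item cubic quasilinear equations are locally well--posed in $H^s$ \cite{MMT2},
and Ifrim \& Tataru \cite{IT} proved global existence and scattering
for small $H^s$ data when $n\ge2$.
\end{itemize}

Dispersion is stronger on the real hyperbolic space $\Hn$.
After the work of Banica \cite{Ba} and of Banica, Carles \& Staffilani \cite{BCS},
Anker \& Pierfelice \cite{AP} obtained Strichartz estimates in a whole triangle of exponents.
They deduced that small solutions scatter for every subcritical power $\gamma>1$,
with or without gauge invariance.
Large data were treated for instance in \cite{IS,IPS}.
Lawrie, L\"uhrmann, Oh \& Shahshahani \cite{LLOS} proved local smoothing estimates
in the presence of decaying first order terms.
For quasilinear wave equations, where the above obstacle is absent,
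see Dai \& Wang \cite{DW}.
We know of no well--posedness result on $\Hn$, even local in time,
for general quadratic derivative Schr\"odinger equations with data in $H^s$.

Our aim is to show that the conclusion of \cite{AP}
extends to all smooth nonlinearities of order two. Let $n\ge2$ and consider
\begin{equation}\label{NLS}
\begin{cases}
\;i\,\partial_tu+\Delta u=F(t,x,u,\nabla u,\nabla^2u)\,,\\
\;u(0,x)=f(x)\,,
\end{cases}
\end{equation}
where $u$ is complex valued and $x\in\Hn$.
Write $z=(z_0,z_1,z_2)$ for the variables standing for $(u,\nabla u,\nabla^2u)$.
We assume throughout that
\begin{itemize}
\item $F$ is \emph{smooth} in the real sense,
and each of its covariant derivatives in $(t,x,z)$ is bounded for $|z|\le1$;
\item $F$ is \emph{at least quadratic}\,: $F$ and $d_zF$ vanish at $z=0$;
\item $F$ is \emph{non--parabolic}\,:
the Wirtinger derivative $\partial F/\partial z_2$ is a real tensor.
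\end{itemize}
The last condition says that the principal symbol of the linearized system
has real eigenvalues.
Without it, that system has exponentially growing high frequency modes
in one of the two time directions.
It puts no restriction on the dependence on $\nabla^2\bar u$.
It holds for all $F(u,\nabla u)$,
for all quasilinear equations with a real metric,
and for $\bar u\,\Delta\bar u$ or $u\,\Delta|u|^2$.

Here are our main results (Theorems \ref{WP} \& \ref{scattering}).
The exponent $s_0$ depends only on $n$.
\begin{quote}
\textbf{Well--posedness and scattering.}
\textit{For every $0<\delta<1$ there is $\varepsilon_0>0$ such that
\eqref{NLS} has a unique global solution whenever $\|f\|_{H^{s_0}}\le\varepsilon_0$.
If in addition $f\in H^s$ with $s\ge s_0$,
then $u$ is bounded and continuous in $H^{s-\delta}$,
and there are $u_\pm\in H^{s-\delta}$ such that
\[
\|u(t)-e^{it\Delta}u_\pm\|_{H^{s-\delta}}\to0\quad\text{as}\quad t\to\pm\infty\,.
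\]}
\end{quote}
One cannot take $\delta=0$ (Theorem \ref{loss}).
\begin{quote}
\textbf{Necessity of the loss.}
\textit{There is a nonlinearity $F=(\Re u)\,Xu$, with $X$ a vector field,
for which arbitrarily small data in $H^s$ produce
arbitrarily large $H^s$ norms in arbitrarily short times, for every $s\ge s_0$.}
\end{quote}
Both statements reflect the behavior of the linear equation (Theorem \ref{linear}).
\begin{quote}
\textbf{Linear estimate.}
\textit{Perturb $i\partial_t+\Delta$ by a non--parabolic operator of order two
with small coefficients in $L^\infty_tL^2_x\cap L^2_tL^3_x$,
together with finitely many of their derivatives.
Then $\sup_t\|v(t)\|_{L^2}\lesssim\|v(0)\|_{H^\delta}$.}
\end{quote}
We make no attempt to optimize $s_0$, and we do not consider large data.

Mizohata's condition is no better on $\Hn$ than on $\R^n$,
since a unit tube around a geodesic has linear volume growth.
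The difference is that no wave can stay in such a tube.
After travelling a distance $A\log\lambda$, a wave of frequency $\lambda$
is spread over a volume $\lambda^{cA}$,
and a square integrable perturbation has practically no effect on it.
The amplification is confined to this initial stretch,
where it is at most $\lambda^{CA\varepsilon}$ for coefficients of size $\varepsilon$.
In Section \ref{secdisp} we follow the perturbed wave over this distance
and show that the free flow does not refocus it afterwards.
In Section \ref{seclin} we add up the resulting outgoing waves by almost orthogonality.

We use the geometric optics construction of Lax \cite{La}.
The idea of carrying it up to logarithmic times in negative curvature
is due to B\'erard \cite{Be} and, for arbitrarily large $A$,
to Anantharaman \cite{An} and Nonnenmacher \& Zworski \cite{NZ}.
It was applied to Strichartz estimates in \cite{BGH}.
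The nonlinear iteration is H\"ormander's form \cite{Ho} of the Nash--Moser scheme.
Such schemes were used for quasilinear Schr\"odinger equations by Poppenberg \cite{Po}.

\section{Real hyperbolic spaces}

Set $\rho=\frac{n-1}2$, $D=(-\Delta-\rho^2)^{1/2}$ and $U(t)=e^{it\Delta}$.
Let $H^{\sigma,q}=(1-\Delta)^{-\sigma/2}L^q$ and $H^\sigma=H^{\sigma,2}$.
For $\sigma\in\mathbb{N}$ these are the Sobolev spaces defined by covariant derivatives,
and the usual embeddings hold.

We recall some harmonic analysis from \cite{He}.
Given an origin $o$ and a unit vector $\theta$ at $o$,
let $b_\theta$ be the horospherical coordinate
with $b_\theta(o)=0$ and $\nabla b_\theta(o)=\theta$.
Its gradient has length one and its higher derivatives are bounded.
The transform $\widehat w(\xi,\theta)=\int w\,e^{(\rho-i\xi)b_\theta}dx$, $\xi>0$,
is isometric for the measure $\mathrm{const.}\,|\mathbf c(\xi)|^{-2}d\xi\,d\theta$
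and turns $D$ into multiplication by $\xi$.
The kernel of $\chi(D)$ between $o$ and $x$ is
\begin{equation}\label{kernel}
\mathrm{const.}\int_0^\infty\chi(\xi)\,\varphi_\xi(x)\,|\mathbf c(\xi)|^{-2}d\xi\,,
\qquad\varphi_\xi(x)=\int_{\mathbb{S}^{n-1}}e^{(\rho+i\xi)b_\theta(x)}d\theta\,.
\end{equation}
At infinity, $\mathbf c(\xi)^{-1}$ is a symbol of order $\rho$.

\begin{lemma}\label{free}
Let $\chi$ range over a bounded subset of $C_c^\infty(0,\infty)$,
let $\lambda\ge1$ and $J\in\mathbb{N}$.
The radial kernel $\kappa_t(d)$ of $\chi(D/\lambda)U(t)$ has the following properties.
\begin{itemize}
\item[(i)] $|\kappa_t(d)|\lesssim\lambda^n(1+\lambda|t|)^{-J}$
and $\|\kappa_t\|_{L^2}\lesssim\lambda^{n/2}$.
\item[(ii)] For $t\ge0$ and $d\ge1$,
\[
\kappa_t(d)=\int_{\xi\asymp\lambda}e^{i\xi d}\mu(t,\xi,d)\,d\xi+O(\lambda^{-J}),
\qquad|\partial_d^l\mu|\lesssim_l\lambda^n .
\]
\item[(iii)] Outside any fixed ball, $\kappa_0$ is $O(\lambda^{-J})$ in $L^2$.
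\end{itemize}
\end{lemma}

\begin{proof}
For (i), use the Plancherel formula, and integrate by parts in \eqref{kernel},
noting that $|\partial_\xi^j\varphi_\xi(d)|\le d^j\varphi_0(d)\lesssim1$.
For (ii), insert the Harish--Chandra expansion
\[
\varphi_\xi(d)=(2\sinh d)^{-\rho}\sum\nolimits_\pm\mathbf c(\pm\xi)\,e^{\pm i\xi d}
\sum\nolimits_{j\ge0}\Gamma_j(\pm\xi)\,e^{-2jd},
\]
where $\Gamma_0=1$ and
$|\partial_\xi^l\Gamma_j(\xi)|\lesssim_lj^\nu(1+|\xi|)^{-l-1}$
for $j\ge1$ and some fixed $\nu$ \cite[Lemma 2.1]{APV}.
The plus sign gives the integral.
With the minus sign, the phase $-\xi d-t\xi^2$ has derivative of size $d+t\xi\ge1$,
and each integration by parts gains $\lambda^{-1}$.
For (iii), write $\chi(D/\lambda)$ as a superposition of the operators $\cos(sD)$
and use finite propagation speed.
The part where $|s|$ is bounded below has multiplier $O(\lambda^{-J}(1+\xi)^{-n})$.
\end{proof}

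\begin{lemma}\label{oscillation}
Let $\gamma>0$. Let $\psi$ be real, with $\bigl||\nabla\psi|-1\bigr|\le\gamma/2$
and with bounded derivatives of orders $1$ to $J+1$.
Let $\alpha$ be supported in $B(o,R)$, with bounded derivatives up to order $J$.
Then, for $k\ge1$ and $J>\sigma+n$,
\[
\|\one_{\{|D/k-1|\ge\gamma\}}(e^{\pm ik\psi}\alpha)\|_{H^\sigma}
\lesssim k^{\sigma+n-J}e^{CR},\qquad C=C(n).
\]
\end{lemma}

\begin{proof}
If $|\xi/k-1|\ge\gamma$, the gradient of $\pm k\psi-\xi b_\theta$ has size $k+\xi$.
After $J$ integrations by parts, the Fourier transform is $O((k+\xi)^{-J}e^{CR})$.
Apply the Plancherel formula.
\end{proof}

Let $I=[0,T_*]$ or $[0,\infty)$. Set $Y^\sigma=L^1(I;H^\sigma)$ and
\[
\|w\|_{Z^\sigma}=\|w\|_{L^\infty(I;H^\sigma)}+\|(i\partial_t+\Delta)w\|_{Y^\sigma}.
\]
A bounded real multiplier $\chi(D)$ acts on these spaces with norm at most $\sup|\chi|$.
The Strichartz estimates of Anker \& Pierfelice \cite[Theorem 3.6]{AP} state in particular that
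$\|w\|_{L^2_tL^q_x}\lesssim\|w\|_{Z^0}$
when $\frac12-\frac1n\le\frac1q<\frac12$ and $q<\infty$, uniformly in $I$.
Taking $q\le3$ and using Sobolev's embedding, we get
\begin{equation}\label{Str}
\|w\|_{L^2_tH^{\sigma,3}}\lesssim\|w\|_{Z^{\sigma+n}} .
\end{equation}

We call an operator
\[
Qv=\sum\nolimits_{j=0}^2\bigl(a_j(t,x)\cdot\nabla^jv+b_j(t,x)\cdot\nabla^j\bar v\bigr)
\]
\emph{admissible} if the tensors $a_2,b_2$ are symmetric and $a_2$ is real.
It is only $\R$--linear.
Adjoints are taken for the scalar product $\Re\langle\cdot,\cdot\rangle$,
and $Q^*$ is again admissible.
We write $\cP=i\partial_t+\Delta+Q$ and
\[
|Q|_\sigma=\sum\nolimits_{l\le K}\|\partial_t^l(a,b)\|_{L^\infty_tH^\sigma}
+\|(a,b)\|_{L^2_tH^{\sigma,3}},
\]
where $K=K(n)$ is fixed in the next section.
All these norms are logarithmically convex in $\sigma$, up to constants.

\begin{lemma}\label{commutator}
Let $\lambda,\mu\ge1$. Let $I_1\subset[0,\lambda]$ and $I_2$ be bounded intervals,
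one contained in $[0,\mu/2]$ and the other in $[\mu,\infty)$. Then
\[
\|\one_{I_2}(D)\,Q\,\one_{I_1}(D)\|\lesssim_j
\mu^{-2j}\sum\nolimits_{l\le j+2}|Q|_{2j+2-l+n}\,\lambda^{l+n},
\]
both from $Z^0$ to $Y^0$ and, at each time, on $L^2$.
\end{lemma}

\begin{proof}
Let $X$ be this operator and let $X'=D^2X-XD^2$.
Inverting $D^2$ on the higher interval gives
$\|X\|\le\mu^{-2}\|X'\|+\frac14\|X\|$. Repeat this $j$ times.
As the curvature is parallel, the $j$--fold commutator of $\Delta$ with $Q$
is a sum of terms of order $l\le j+2$,
with at most $2j+2-l$ derivatives on the coefficients.
In the first case we put the coefficient in $L^2_tL^6_x$
and the function in $L^2_tL^3_x$, using \eqref{Str}.
In the second case we put the coefficient in $L^\infty$.
\end{proof}

\section{Dispersive estimates for perturbed equations on $\Hn$}\label{secdisp}

Let $Q$ be admissible with $|Q|_K\le\varepsilon$.
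The parameters are chosen in the following order.
First comes an integer $N$, large in terms of $n$.
Next come $A$, $J$ and $K$, each large in terms of the previous ones.
Finally, given $0<\delta<1$, we take $\varepsilon$ small and $\lambda$ large.
In the expressions $\lambda^C$ and $e^{C\tau}$, the constant $C$ depends only on $n$.
We set
\[
T=A\,\lambda^{-1}\log\lambda\,.
\]

For $0\le j\le3$, let $P_j$ be a smooth multiplier of $D/\lambda$ with values in $[0,1]$,
equal to $1$ on $[2^{-2j},2^{2j+1}]$ and supported in $[2^{-2j-1},2^{2j+2}]$.
By Lemma \ref{commutator},
\begin{equation}\label{almost}
\|(1-P_{j+1})\,Q\,P_j\|\lesssim\lambda^{-N}
\quad\text{on $L^2$ and from $Z^0$ to $Y^0$.}
\end{equation}
Let $V(t,t_0)$ be the propagator of the truncated equation
\[
\partial_tv=i\Delta v+B(t)v\,,\qquad B=iP_3QP_3\,.
\]
It exists because $B$ is bounded on $L^2$.
It preserves the subspace $\mathcal H$ of functions
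with spectrum in $[2^{-7}\lambda,2^8\lambda]$,
and it coincides with the free flow on $\mathcal H^\perp$.

\begin{lemma}\label{energy}
If $t_0\le t\le t_0+2T$, then $\|V(t,t_0)\|_{L^2\to L^2}\lesssim\lambda^\delta$.
\end{lemma}

\begin{proof}
The operator $Q_sv=\operatorname{div}(a_2\nabla v+b_2\nabla\bar v)$ is symmetric,
and $Q-Q_s$ has order one.
Put $H=-\Delta-P_3Q_sP_3$.
On $\mathcal H$ we have $\Re\langle Hv,v\rangle\asymp\lambda^2\|v\|^2$.
Since $\partial_tv=-iHv+iP_3(Q-Q_s)P_3v$ and $\Re\langle Hv,iHv\rangle=0$,
the time derivative of $\Re\langle Hv,v\rangle$ is $O(\varepsilon\lambda^3\|v\|^2)$.
Hence $\|V(t,t_0)\|\lesssim e^{C\varepsilon\lambda T}=\lambda^{CA\varepsilon}$.
\end{proof}

We now describe $V$ by geometric optics. For a covector $\eta$, let
\[
a=|\eta|^2+a_2(\eta,\eta),\quad b=b_2(\eta,\eta),\quad
M=\begin{pmatrix}a&b\\-\bar b&-a\end{pmatrix},\quad p=\sqrt{a^2-|b|^2}.
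\]
The eigenvalues $\pm p(t,x,\eta)$ of $M$ are real and simple.
Fix a time $t_0$, a point $o$ and a unit vector $\omega$ at $o$.
In Fermi coordinates $(r,z)\in\R\times\mathbb{H}^{n-1}$
around the totally geodesic hypersurface through $o$ orthogonal to $\omega$,
the metric is $dr^2+(\cosh r)^2h$, where $h$ is the metric of $\mathbb{H}^{n-1}$.
We have
\begin{equation}\label{Hess}
\nabla^2r=\tanh r\,(\cosh r)^2h\,,\qquad\Delta r=(n-1)\tanh r\,.
\end{equation}

\begin{lemma}\label{eikonal}
There is a real function $\psi=\psi_\omega$ on $\Hn$, vanishing for $r=0$, such that
$p(t_0,x,d\psi)=1$ and $|\nabla^j(\psi-r)|\lesssim\varepsilon$ for $1\le j\le K-2n$.
\end{lemma}

\begin{proof}
By symmetry we consider $r\ge0$.
Write $\psi=r+\phi$ and $\partial=(\cosh r)^{-1}\nabla^h$,
where tensors on $\mathbb{H}^{n-1}$ are measured with $h$.
Near the covector $dr$, the equation is equivalent to
\[
\partial_r\phi=G(x,\partial\phi)\,,\qquad G(x,\eta)=\sqrt{1-|\eta|^2}-1+G_1(x,\eta)\,,
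\]
where $G_1$ and its derivatives with respect to $\eta$, $\partial_r$, $\partial$
are $O(\varepsilon)$.
Suppose that the solution exists for $0\le r\le R$,
and let $y\le\frac12$ be the supremum there of $|\partial^j\phi|$, $1\le j\le K-2n$.
We have $[\partial_r,\partial^j]=-j\tanh r\,\partial^j$ and $G_\eta=O(\varepsilon+y)$.
Differentiating the equation, we obtain
\[
(\partial_r-G_\eta\cdot\partial+j\tanh r)\,\partial^j\phi=O(\varepsilon+y^2)\,,
\]
the curvature terms of $h$ being included in the right side.
Integration along the characteristics gives
\[
|\partial^j\phi|\lesssim(\varepsilon+y^2)\int_0^r
\Bigl(\frac{\cosh r'}{\cosh r}\Bigr)^jdr'\lesssim\varepsilon+y^2 .
\]
By continuity, $y\lesssim\varepsilon$, uniformly in $R$.
As long as second derivatives are bounded,
the method of characteristics continues the solution by a fixed step in $r$.
So the solution is global.
The derivatives involving $\partial_r$ are estimated from the equation.
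\end{proof}

Let $k\asymp\lambda$. We use the rescaled time $\tau=k(t-t_0)$ and the regions
\[
\Omega_\pm(\tau)=B(o,1+3\tau)\cap\{\pm r\ge\tau-1\}\,.
\]

\begin{prop}\label{WKB}
Let $\alpha$ be supported in $B(o,1)$, with bounded derivatives up to order $K/2$.
For $t_0\le t\le t_0+2T$ there is a function
\[
w(t)=e^{ik\psi}(\alpha_++\beta_-)+e^{-ik\psi}(\alpha_-+\beta_+)
\]
with $w(t_0)=e^{ik\psi}\alpha$ and with the following properties.
\begin{itemize}
\item[(i)] $\alpha_\pm(t)$ and $\beta_\pm(t)$ are supported in $\Omega_\pm(\tau)$,
and their derivatives in $x$ up to order $J+2$ are $O(e^{-\tau/2})$.
\item[(ii)] $\|\beta_\pm(t)\|_{L^2}\lesssim e^{-\tau/2}$.
\item[(iii)] $\|\cP w(t)\|_{L^2}\lesssim\lambda^{1-J}e^{C\tau}$.
\end{itemize}
\end{prop}

\begin{proof}
Write $\cP v=i\partial_tv+\mathcal Av+\mathcal B\bar v$
with $\mathbb{C}$--linear $\mathcal A,\mathcal B$.
If $\Psi=(\Psi_1,\Psi_2)$ solves
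\[
i\,\partial_t\Psi+\mathbf A\Psi=0\,,\qquad
\mathbf A=\begin{pmatrix}\mathcal A&\mathcal B\\
-\overline{\mathcal B}&-\overline{\mathcal A}\end{pmatrix},
\]
up to some error, then $w=\Psi_1+\overline{\Psi_2}$ solves $\cP w=0$
up to an error of the same size.
We look for $\Psi=\sum_\pm e^{ik(\psi\mp\tau)}W^\pm(\tau,x)$,
equal to $(e^{ik\psi}\alpha,0)$ at $\tau=0$.

\smallskip\noindent\emph{The recursion.}
Conjugation by the exponential turns $i\partial_t+\mathbf A$ into
\[
k^2\bigl(\pm1-M(t)\bigr)+ik\bigl(\partial_\tau+\Theta(t)\bigr)+\mathbf A\,.
\]
Here $M(t)=M(t,x,d\psi)$, and $\Theta(t)=\partial_\eta M(t)\cdot\nabla+\Theta_0(t)$,
where the matrix $\Theta_0$ equals $\operatorname{diag}(\Delta r,-\Delta r)+O(\varepsilon)$.
Expanding in $t-t_0=\tau/k$, we rewrite this operator as
\[
k^2\bigl(\pm1-M(t_0)\bigr)+k\,\mathcal T+\mathcal S\,,\qquad
\mathcal T=i\bigl(\partial_\tau+\Theta(t_0)+i\tau\,\partial_tM(t_0)\bigr).
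\]
The remainder $\mathcal S$ is a differential operator of order two in $x$.
Its coefficients and their derivatives in $(\tau,x)$ are $O(1+\tau^2)$, uniformly in $k$.
We take $W^\pm=\sum_{j=0}^Jk^{-j}W_j$, with $W_{-1}=W_{-2}=0$ and
\begin{equation}\label{recursion}
\bigl(\pm1-M(t_0)\bigr)W_j+\mathcal TW_{j-1}+\mathcal SW_{j-2}=0\,.
\end{equation}
Let $e_\pm(x)$ be eigenvectors of $M(t_0)$ for the eigenvalues $\pm1$,
chosen $O(\varepsilon)$ close to the standard basis together with their derivatives.
Write $W_j=\gamma_je_\pm+\gamma_j'e_\mp$.
The $e_\mp$ component of \eqref{recursion} gives $\gamma'_j$
in terms of $W_{j-1}$ and $W_{j-2}$.
The $e_\pm$ component of the next equation is a transport equation
\begin{equation}\label{transport}
(\partial_\tau+X_\pm\cdot\nabla+q_\pm)\,\gamma_j=h_j\,,
\end{equation}
where $h_j$ is a combination of derivatives of $\gamma'_j$ and $W_{j-1}$,
with coefficients $O(1+\tau^2)$.
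By the formula for the derivative of a simple eigenvalue,
\[
X_\pm=\pm\,\partial_\eta p=\pm\,2\,\partial_r+O(\varepsilon)\,,\qquad
q_\pm=\pm\,\Delta r+O(\varepsilon)\pm i\tau\,\partial_tp\,.
\]
Notice that $X_\pm$ and $\partial_tp$ are real,
and that the $O(\varepsilon)$ bounds can be differentiated.
At $\tau=0$ we prescribe the two functions $\gamma_j$, one for each sign, so that
$W_0^++W_0^-=(\alpha,0)$ and $W_j^++W_j^-=0$ for $j\ge1$.
All $W_j^\pm$ are supported in the image of $B(o,1)$ under the flow of $X_\pm$,
hence in $\Omega_\pm(\tau)$.

\smallskip\noindent\emph{Decay of the amplitudes.}
Apply $\nabla^l$ to \eqref{transport}.
At top order, the commutator consists of $\nabla X_\pm$
acting on each of the $l$ indices of $\nabla^l\gamma_j$.
For $\tau\ge2$ we have $\pm r\ge1$ on the support.
By \eqref{Hess}, the symmetric part of $\nabla X_\pm$ is then at least $-O(\varepsilon)$,
while $\Re q_\pm\ge\tanh1-O(\varepsilon)$.
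Along the flow we thus have, for $\tau\ge2$ and $\varepsilon$ small in terms of $K$,
\[
\frac d{d\tau}|\nabla^l\gamma_j|\le-\frac23\,|\nabla^l\gamma_j|
+O(1+\tau)\sum\nolimits_{l'<l}|\nabla^{l'}\gamma_j|+|\nabla^lh_j|\,.
\]
For $\tau\le2$ we use Gronwall's lemma.
Derivatives in $\tau$ are obtained from \eqref{transport}.
By induction on $j$ and $l$, each derivative of $W_j$
is bounded by $e^{-2\tau/3}$ times a polynomial in $\tau$.
The number of derivatives used depends only on $J$.
This proves (i), where $\alpha_+,\beta_-$ come from the first components of $W^+,W^-$,
and $\beta_+,\alpha_-$ from the conjugates of their second components.
The error in the equation is $O(k^{1-J})$ and is supported in a set of volume $e^{C\tau}$.
This proves (iii).

\smallskip\noindent\emph{The off--diagonal components.}
Let $g(x)$ be the supremum, over $t_0\le t\le t_0+2T$,
of the coefficients of $Q$ and of their derivatives of order less than $K$.
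The fundamental theorem of calculus in $t$ gives $\|g\|_{L^2}\lesssim\varepsilon$.
The off--diagonal coefficients of $M$, $\mathcal T$, $\mathcal S$
and their derivatives are $O((1+\tau^2)\,g)$.
For the plus sign, the second row of \eqref{recursion} reads
\[
(1+a)\,W_{j,2}=-\,\bar b\,W_{j,1}-(\mathcal TW_{j-1}+\mathcal SW_{j-2})_2\,.
\]
By induction, each derivative of $W_{j,2}$
is bounded by $g\,e^{-2\tau/3}$ times a polynomial in $\tau$.
This gives (ii) for $\beta_+$. For $\beta_-$ we use the first row.
\end{proof}

The next theorem is the key step.
It says that a wave emitted by a localized source
keeps its frequency under the perturbed flow,
and that after time $T$ it remains spread out forever under the free flow.

\begin{theorem}\label{dispersive}
Let $t_0\le t\le t_0+2T$. Then
\begin{equation}\label{disp1}
\|(1-P_2)\,V(t,t_0)\,P_1\|_{L^{3/2}\to L^2}\lesssim\lambda^{-N}.
\end{equation}
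If moreover $t\ge t_0+T$ and $\chi$ is as in Lemma \ref{free}, then, for all $t'\ge0$,
\begin{equation}\label{disp2}
\|\chi(D/\lambda)\,U(t')\,V(t,t_0)\,P_1\|_{L^{3/2}\to H^{2,3}}
\lesssim\lambda^{-N}(1+t')^{-4}.
\end{equation}
\end{theorem}

\begin{proof}
Let $N'=3N+10$. We shall prove the bound $\lambda^{-N'}$ from $L^1$ to $L^2$
in the first case, and the bound $\lambda^{-N'}(1+t')^{-12}$ from $L^1$ to $L^\infty$
in the second.
The theorem follows by interpolation with Lemma \ref{energy},
applied to the linear and antilinear parts,
because $\lambda^{-2}(1-\Delta)\chi(D/\lambda)$ is a multiplier of the same type as $\chi$.
It suffices to apply $V$ to $e^{i\vartheta}\kappa$,
where $\vartheta\in\R$ and $\kappa$ is the kernel of $P_1$ centered at an arbitrary point $o$.

\smallskip\noindent\emph{Step 1\,: decomposition of $\kappa$.}
By Lemma \ref{free}(iii) we may cut $\kappa$ off to a small fixed ball,
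on which we use normal coordinates.
With $\eta'=\xi\theta$, formula \eqref{kernel} is an oscillatory integral
with phase $|\eta'|\,b_{\eta'/|\eta'|}(x)$ and an amplitude of order zero.
This phase and the phase $|\eta|\,\psi_{\eta/|\eta|}(x)$ both vanish at $x=0$.
By Taylor's formula they equal $x\cdot\Xi'(x,\eta')$ and $x\cdot\Xi(x,\eta)$.
The maps $\Xi'(x,\cdot)$ and $\Xi(x,\cdot)$ are homogeneous of degree one
and are $O(|x|+\varepsilon)$ close to the identity in $C^1$ on the unit sphere.
Here we use that, near $o$, the characteristics defining $\psi_\omega$
depend differentiably on $\omega$, with $K-O(n)$ derivatives.
The change of variables $\Xi'(x,\eta')=\Xi(x,\eta)$ gives
\[
e^{i\vartheta}\kappa(x)=\int_{\lambda/10\le|\eta|\le18\lambda}
e^{i|\eta|\psi_{\eta/|\eta|}(x)}\alpha_\eta(x)\,d\eta+O_{L^2}(\lambda^{-J})\,,
\]
with amplitudes $\alpha_\eta$ as in Proposition \ref{WKB}.

Let $w_\eta$ be the corresponding approximate solutions, with $k=|\eta|$.
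They are supported in a ball of radius $O(A\log\lambda)$.
By Lemma \ref{oscillation} with $\gamma=\frac14$,
both $(1-P_2)w_\eta$ in $H^2$ and $(1-P_3)Qw_\eta$ in $L^2$ are $O(\lambda^{CA-J})$.
The same bound holds with $P_3$ in place of $P_2$.
So $w_\eta$ solves the truncated equation up to $O(\lambda^{CA-J})$ in $L^2$.
By Lemma \ref{energy}, for $J$ large,
\begin{equation}\label{superposition}
V(t,t_0)(e^{i\vartheta}\kappa)=\int w_\eta(t)\,d\eta+O_{L^2}(\lambda^{-N'-n})\,.
\end{equation}
The first estimate follows.

\smallskip\noindent\emph{Step 2\,: the case $t'\le1$.}
Now $\tau\ge\frac A{10}\log\lambda$.
The operator $\chi(D/\lambda)U(t')$ maps $L^2$ to $L^\infty$ with norm $O(\lambda^{n/2})$.
This takes care of the remainder in \eqref{superposition},
and shows that $\beta_\pm$ contribute $O(\lambda^{n/2}e^{-\tau/2})$ for each $\eta$.
By symmetry it remains to estimate, at a point $x=(r_x,z_x)$,
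\begin{equation}\label{refocus}
\int\kappa_{t'}(d(x,y))\,e^{ik\psi(y)}\,\alpha_+(t,y)\,dy\,.
\end{equation}
For $y=(r,z)$ let $\ell(y)=\cosh r\cdot d_h(z,z_x)$.
Insert a smooth cutoff function of $\ell(y)$,
equal to $1$ for $\ell\le3$ and to $0$ for $\ell\ge4$.
Its covariant derivatives are bounded.
The part of $\Omega_+(\tau)$ where $\ell\le4$ has volume $O(\tau)$,
so it contributes $O(\lambda^n\tau e^{-\tau/2})$.

Suppose that $\ell(y)\ge3$. Then $d(x,y)\ge1$.
Moreover the geodesic from $y$ to $x$ leaves $y$ at an angle larger than $\pi/4$
with $\partial_r$.
Indeed, $\cosh r$ times the sine of this angle is constant along a geodesic.
If the initial angle were at most $\pi/4$, it would decrease,
and the total variation of $z$ would be at most
$\int_r^\infty dr'/\cosh r'\le2/\cosh r$.
Now insert Lemma \ref{free}(ii) in \eqref{refocus}.
Since $\nabla\psi=\partial_r+O(\varepsilon)$,
the phase $\xi\,d(x,y)+k\psi(y)$ has gradient of size $\lambda$ in $y$.
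Its higher derivatives are $O(\lambda)$.
After $J$ integrations by parts, this region contributes $O(\lambda^{n+1-J}e^{C\tau})$.

Integrating in $\eta$, we obtain the bound
$\lambda^{2n+1-A/20}+\lambda^{CA-J}+\lambda^{-N'}$.
This is $O(\lambda^{-N'})$ if we choose first $A$ and then $J$ large.

\smallskip\noindent\emph{Step 3\,: the case $t'\ge1$.}
By Duhamel's formula,
\[
V(t,t_0)P_1=U(t-t_0)P_1+i\int_{t_0}^tU(t-t'')P_3\,\bigl[Q(t'')P_3V(t'',t_0)P_1\bigr]\,dt''.
\]
The operator in brackets is $O(\lambda^C)$ on $L^1$,
because $P_1$ maps $L^1$ to $L^2$ and the coefficients of $Q$ are in $L^2$.
Lemma \ref{free}(i) gives the bound $\lambda^C(\lambda t')^{-J}$.
\end{proof}

\section{Energy and Strichartz estimates on $\Hn$}\label{seclin}

We keep the above notation and first solve $\cP v=0$ approximately at one frequency.

\begin{prop}\label{parametrix}
Let $\lambda\ge\lambda_0$, with $\lambda_0$ large, and let $t_0\in I$.
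To each $f\in L^2$ with spectrum in $[\lambda,2\lambda]$ one can associate,
$\R$--linearly, a continuous function $v(t)=E_\lambda(t,t_0)f\in\mathcal H$, $t\ge t_0$,
such that $v(t_0)=f$ and
\[
\|v\|_{L^\infty_tL^2}\lesssim\lambda^\delta\|f\|_{L^2},\quad
\|v\|_{Z^0}\lesssim\lambda^C\|f\|_{L^2},\quad
\|\cP v\|_{Y^0}\lesssim\lambda^{-2}\|f\|_{L^2}.
\]
\end{prop}

\begin{proof}
We translate time so that $t_0=0$, and normalize $\|f\|_{L^2}=1$.
Put $t_j=jT$ for $j\ge0$, $t_{-1}=0$, and
\[
G(t)=iP_1Q(t)U(t)P_0\,,\qquad
T_j=U(-t_{j+2})\int_{t_j}^{t_{j+1}}V(t_{j+2},t')\,G(t')\,dt'.
\]
We use only those $T_j$ for which $t_{j+2}\in I$.
For $t_l\le t<t_{l+1}$, define $v=Uf+v_1+v_2$ by
\[
v_1(t)=\int_{t_{l-1}}^tV(t,t')\,G(t')f\,dt',\qquad
v_2(t)=U(t)\sum\nolimits_{j\le l-2}T_jf\,.
\]
In words, each wave created by the perturbation evolves under $V$
for a time between $T$ and $2T$, and freely thereafter.
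The function $v$ is continuous, also with respect to the initial time, and
$\partial_tv=i\Delta v+Gf+Bv_1$. Hence
\begin{equation}\label{residual}
\cP v=(1-P_1)\,QUf+(Q-P_3QP_3)\,v_1+Qv_2\,.
\end{equation}

\smallskip\noindent\emph{The last two estimates.}
By \eqref{Str} and H\"older's inequality,
$QUf$ is $O(\lambda^C)$ in $L^1_tL^2$ and in $L^1_tL^{3/2}$.
So $\|v_1\|_{Y^0}\lesssim\lambda^C$,
and the $Z^0$ bound will follow from the $L^\infty_tL^2$ bound.
The first term in \eqref{residual} is $O(\lambda^{-N})$ in $Y^0$ by \eqref{almost}.
In the second term we split $v_1=P_2v_1+(1-P_2)v_1$
and apply \eqref{almost} and \eqref{disp1}. This gives $O(\lambda^{C-N})$.
For the third term, note that $Q(t)$ and $Q(t)^*$ map $H^{2,3}$ to $L^2$,
because their coefficients are in $L^6$.
Since $v_2\in\mathcal H$, estimate \eqref{disp2} yields
\[
\|Qv_2(t)\|_{L^2}\lesssim\lambda^{-N}\int(1+|t-t'|)^{-4}\,\|Q(t')U(t')f\|_{L^{3/2}}\,dt'.
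\]
Altogether $\|\cP v\|_{Y^0}\lesssim\lambda^{C-N}$.

\smallskip\noindent\emph{The first estimate.}
By \eqref{almost}, $G(t)=B(t)U(t)P_0+O(\lambda^{-N})$ on $L^2$. Moreover
\[
\int_{t_*}^{t^*}V(t,t')B(t')U(t')\,dt'=V(t,t_*)U(t_*)-V(t,t^*)U(t^*)\,.
\]
Lemma \ref{energy} therefore gives $\|v_1(t)\|_{L^2}+\|T_j\|\lesssim\lambda^\delta$.
We claim that
\begin{equation}\label{Cotlar}
\|T_iT_j^*\|+\|T_i^*T_j\|\lesssim\lambda^{C-N}\bigl(1+(i-j)T\bigr)^{-4}
\qquad\text{if }i\ge j+2\,.
\end{equation}
The square roots of these bounds have sum $O(\lambda^{C-N/2}/T)=O(1)$ over $i$.
So the Cotlar--Stein lemma shows that the partial sums of $\sum T_j$ are $O(\lambda^\delta)$,
which concludes the proof.

The operator $T_iT_j^*$ is a double integral of products of factors of norm $O(\lambda^\delta)$
with
\[
Q(t')\,U(t'-t'')P_0^2\,Q(t'')^*,\qquad t'-t''\ge(i-j-1)T\ge T\,.
\]
Estimate \eqref{disp2}, applied to the unperturbed equation,
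bounds $U(t'-t'')P_0^2$ from $H^{-2,3/2}$ to $H^{2,3}$
by $\lambda^{C-N}(1+t'-t'')^{-4}$. This proves the first half of \eqref{Cotlar}.

For the second half we use the adjoint Duhamel formula
\[
V(t_{i+2},t')^*\,U(t_{i+2})=U(t')+\int_{t'}^{t_{i+2}}V(t'',t')^*\,B(t'')^*\,U(t'')\,dt''.
\]
It shows that, in each term of $T_i^*h$,
the free wave $U(t)h$ first meets $Q^*P_1$ or $Q^*P_3$ at some time $t\in[t_i,t_{i+2}]$.
Hence
\[
\|T_i^*h\|_{L^2}\lesssim\lambda^C\sup_{t_i\le t\le t_{i+2}}
\bigl(\|P_1U(t)h\|_{H^{2,3}}+\|P_3U(t)h\|_{H^{2,3}}\bigr).
\]
Take $h=T_jh'$. Since $t\ge t_{j+2}$ and
$\|Q(t')U(t')P_0h'\|_{L^{3/2}}\lesssim\lambda^2\|h'\|_{L^2}$,
estimate \eqref{disp2} gives the claim.
\end{proof}

To keep track of time derivatives, let $\cX^\sigma$ and $\cY^\sigma$
be the spaces obtained by adding $\sum_{l\le K}\|\partial_t^l\cdot\|_{L^\infty_tH^\sigma}$
to the norms of $Z^\sigma$ and $Y^\sigma$.
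Consider the Cauchy problem
\begin{equation}\label{LS}
\cP v=g\,,\qquad v(0)=f\,.
\end{equation}

\begin{theorem}\label{linear}
There is $m=m(n)$ such that, for every $0<\delta<1$,
there is $\varepsilon>0$ with the following property.
If $Q$ is admissible and $|Q|_m\le\varepsilon$, then \eqref{LS} has a solution which satisfies
\begin{align}
\|v\|_{C_b(I;H^\sigma)}&\lesssim\|f\|_{H^{\sigma+\delta}}+\|g\|_{Y^{\sigma+\delta}}
+|Q|_{\sigma+m}\bigl(\|f\|_{L^2}+\|g\|_{Y^0}\bigr),\label{lin1}\\
\|v\|_{\cX^\sigma}&\lesssim\|f\|_{H^{\sigma+m}}+\|g\|_{\cY^{\sigma+m}}
+|Q|_{\sigma+m}\bigl(\|f\|_{H^m}+\|g\|_{\cY^m}\bigr)\label{lin2}
\end{align}
for every $\sigma\ge0$ for which the right side is finite.
The constants do not depend on $I$.
Solutions are unique in $C(I;H^2)$.
\end{theorem}

\begin{proof}
We enlarge $m\ge K$ finitely many times during the proof.
Apply Proposition \ref{parametrix} with $\delta/2$, and let $\lambda_0$ be dyadic.
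Write $f_\lambda=\one_{[\lambda,2\lambda)}(D)f$ and
\[
E(t,t_0)f=U(t-t_0)\one_{[0,\lambda_0)}(D)f
+\sum\nolimits_{\lambda\ge\lambda_0}E_\lambda(t,t_0)f_\lambda\,,
\]
with $\lambda$ dyadic. Then
\begin{equation}\label{Ebound}
\|Ef\|_{C_b(I;H^\sigma)}\lesssim\|f\|_{H^{\sigma+\delta}}\,,\qquad
\|Ef\|_{Z^\sigma}\lesssim\|f\|_{H^{\sigma+C}}\,.
\end{equation}

Let us estimate the error $R=\cP E$ in $Y^\sigma$. Put $v=E_\lambda f_\lambda$.
The part of $\cP v$ at frequencies below $2^9\lambda$
is $O(\lambda^{\sigma-2}\|f_\lambda\|_{L^2})$.
At higher frequencies only $Qv$ contributes.
We apply Lemma \ref{commutator} to each dyadic block,
with $j=\lceil\sigma/2\rceil+j_0$ and $j_0=j_0(n)$ large.
By logarithmic convexity, for $j\le i\le2j+2$,
\[
|Q|_{i+n}\,\lambda^{-i}\lesssim
|Q|_{j_0+n}\,\lambda^{-j_0}+|Q|_{2j+2+n}\,\lambda^{-2j-2}.
\]
So the high frequencies contribute at most
\[
\lambda^{\sigma+C}\bigl(|Q|_{j_0+n}\lambda^{-j_0}+|Q|_{2j+2+n}\lambda^{-2j-2}\bigr)
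\|f_\lambda\|_{L^2}
\lesssim\bigl(\lambda^{\sigma-2}+|Q|_{\sigma+m}\lambda^{-1}\bigr)\|f_\lambda\|_{L^2}.
\]
By \eqref{Str}, the frequencies of $f$ below $\lambda_0$
contribute $O_{\lambda_0}(|Q|_{\sigma+m}\|f\|_{L^2})$.
Choose $\lambda_0$ large and then $\varepsilon$ small.
Summing over $\lambda$ and interpolating $H^{\sigma-1}$ between $H^\sigma$ and $L^2$, we obtain
\begin{equation}\label{Rbound}
\begin{aligned}
\|Rf\|_{Y^0}&\le\tfrac12\|f\|_{L^2}\,,\\
\|Rf\|_{Y^\sigma}&\le\tfrac12\|f\|_{H^\sigma}+C_\sigma(1+|Q|_{\sigma+m})\|f\|_{L^2}\,.
\end{aligned}
\end{equation}

We now seek the solution in the form
\[
v(t)=E(t,0)f+\int_0^tE(t,t')\bigl(-ih(t')\bigr)\,dt'.
\]
The equation becomes $h+\mathcal Rh=g-R(\cdot,0)f$, where
$\mathcal Rh(t)=\int_0^tR(t,t')(-ih(t'))\,dt'$.
By Minkowski's inequality, $\mathcal R$ satisfies \eqref{Rbound}
with $Y^\sigma$ norms on the right. Hence
\[
\|\mathcal R^jh\|_{Y^\sigma}\le2^{-j}
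\bigl(\|h\|_{Y^\sigma}+2jC_\sigma(1+|Q|_{\sigma+m})\|h\|_{Y^0}\bigr).
\]
The Neumann series converges and gives
\[
\|h\|_{Y^\sigma}\lesssim\|f\|_{H^\sigma}+\|g\|_{Y^\sigma}
+|Q|_{\sigma+m}\bigl(\|f\|_{L^2}+\|g\|_{Y^0}\bigr).
\]
Together with \eqref{Ebound}, this proves \eqref{lin1} and the $Z^\sigma$ part of \eqref{lin2}.
The time derivatives are estimated inductively from $\partial_tv=i\Delta v+iQv-ig$.
Each costs a fixed number of space derivatives,
and logarithmic convexity puts the high norm on a single factor.

Finally, let $v\in C(I;H^2)$ solve \eqref{LS} with $f=0$ and $g=0$, and let $t_1\in I$.
After time reversal and conjugation, the existence part provides a solution
$\zeta\in C([0,t_1];H^2)$ of $(i\partial_t+\Delta+Q^*)\zeta=0$
with any prescribed smooth, compactly supported $\zeta(t_1)$.
The quantity $\Re\langle v,i\zeta\rangle$ is constant, so $v(t_1)=0$.
\end{proof}

\section{Well--posedness results for NLS on $\Hn$}

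Write $\cN(u)=F(t,x,u,\nabla u,\nabla^2u)$ and $\Phi(u)=i\partial_tu+\Delta u-\cN(u)$.
By our assumptions on $F$, the operator $Q_w=-\cN'(w)$ is admissible and vanishes for $w=0$.
In this section $\|\cdot\|_\sigma$ denotes the norm of $\cX^\sigma$.
After enlarging $m$, we have, for $\|w\|_m$ small and all $\sigma\ge0$,
\begin{align}
|Q_w|_\sigma&\lesssim\|w\|_{\sigma+m}\,,\label{tame1}\\
\|\cN''(w)(v,v')\|_{\cY^\sigma}&\lesssim\|v\|_{\sigma+m}\|v'\|_m+\|v\|_m\|v'\|_{\sigma+m}
+\|w\|_{\sigma+m}\|v\|_m\|v'\|_m\,.\label{tame2}
\end{align}
To see this, round $\sigma$ up to an integer and expand the derivatives by the chain rule.
For the $L^2_tL^3$ norm, put one factor in $L^2_tL^3$.
For the $L^1_tL^2$ norm, put the derivatives of $v$ and $v'$ in $L^2_tL^3$ and $L^2_tL^6$.
For the $L^\infty_tL^2$ norm, put one factor in $L^\infty_tL^2$.
All other factors go to $L^\infty$.
By \eqref{Str} and Sobolev's embedding, a factor carrying $l$ additional space derivatives
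is bounded by a norm $\|\cdot\|_{l+C}$.
Logarithmic convexity then gives \eqref{tame1} and \eqref{tame2}.
We set $s_0=4m+1$.

\begin{theorem}\label{WP}
For every $0<\delta<1$ there is $\varepsilon_0>0$ such that the following holds
when $\|f\|_{H^{s_0}}\le\varepsilon_0$.
\begin{itemize}
\item[(i)] The Cauchy problem \eqref{NLS} has a global solution, and
\[
\|u\|_{C_b(\R;H^{s_0-\delta})}+\|u\|_{L^2(\R;H^{2m,3})}\lesssim\|f\|_{H^{s_0}}\,.
\]
It is unique in $C(I;H^{s_0-1})$ on every interval $I$ containing $0$.
\item[(ii)] If $f\in H^s$ with $s\ge s_0$, then $u\in C_b(\R;H^{s-\delta})$.
\item[(iii)] Two such solutions satisfy
$\|u-\tilde u\|_{L^\infty_tL^2}\lesssim\|f-\tilde f\|_{H^\delta}$.
\end{itemize}
\end{theorem}

\begin{proof}
The function $\bar u(-t)$ solves an equation of the same type,
so we work on $I=[0,\infty)$.
We use Theorem \ref{linear} with $\delta/2$.

\smallskip\noindent\emph{The iteration.}
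Let $S_j=\one_{[0,2^j]}(D)$, $S_{-1}=0$ and $f_j=(S_j-S_{j-1})f$.
Starting from $u_0=0$, define $w_j=S_ju_j$ and $u_{j+1}=u_j+v_j$, where
\[
\Phi'(w_j)\,v_j=g_j\,,\qquad v_j(0)=f_j\,.
\]
The sources are given by $g_0=0$ and
\begin{gather*}
e_j=\Phi(u_{j+1})-\Phi(u_j)-\Phi'(w_j)v_j\,,\qquad r_j=\sum\nolimits_{i<j}e_i\,,\\
g_j=-(S_j-S_{j-1})\,r_{j-1}-S_je_{j-1}\,.
\end{gather*}
Thus $\sum_{i\le j}g_i=-S_jr_j$, and
\begin{equation}\label{defect}
\Phi(u_{j+1})=(1-S_j)\,r_j+e_j\,.
\end{equation}
Let $\epsilon=\|f\|_{H^{s_0}}$, $\alpha=s_0-m$ and $\sigma_1=s_0+m+1$.
We prove by induction that, for a suitable constant $\Lambda$,
\begin{equation}\label{induction}
\|v_j\|_\sigma\le\Lambda\epsilon\,2^{j(\sigma-\alpha)}\,,\qquad0\le\sigma\le\sigma_1\,.
\end{equation}
Assume this for all indices less than $j$. For $i\le j$ and $\sigma\le\sigma_1$ we then have
\[
\|u_i\|_\sigma+\|w_i\|_\sigma\lesssim\Lambda\epsilon\,2^{i(\sigma-\alpha+1)_+},\qquad
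\|u_i-w_i\|_\sigma\lesssim\Lambda\epsilon\,2^{i(\sigma-\alpha)}.
\]
The second bound follows from $\|u_i\|_{\sigma_1}\lesssim\Lambda\epsilon\,2^{i(\sigma_1-\alpha)}$.
The bound on $w_i$ extends to all $\sigma$, by spectral localization.
As $\alpha=3m+1$, estimate \eqref{tame1} gives
$|Q_{w_j}|_{\sigma+m}\lesssim\Lambda\epsilon\,2^{j\sigma}$ for $\sigma\ge0$.
In particular Theorem \ref{linear} applies. Next,
\[
e_i=-\int_0^1\bigl(\cN'(u_i+\theta v_i)-\cN'(w_i)\bigr)v_i\,d\theta\,,
\]
so \eqref{tame2} yields, for $i<j$ and $\sigma\le s_0+1$,
\begin{equation}\label{quadratic}
\|e_i\|_{\cY^\sigma}\lesssim(\Lambda\epsilon)^2\,2^{i(\sigma+2m-2\alpha)}
\le(\Lambda\epsilon)^2\,2^{i(\sigma-s_0)}.
\end{equation}
Hence $\|r_{j-1}\|_{\cY^{s_0+1}}\lesssim(\Lambda\epsilon)^2\,2^j$ and, for all $\sigma\ge0$,
\[
\|g_j\|_{\cY^\sigma}\lesssim(\Lambda\epsilon)^2\,2^{j(\sigma-s_0)},\qquad
\|f_j\|_{H^\sigma}\lesssim\epsilon\,2^{j(\sigma-s_0)}.
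\]
If $\Lambda\epsilon\le1$, estimate \eqref{lin2} now gives
\begin{equation}\label{allsigma}
\|v_j\|_\sigma\le C_\sigma\,(\epsilon+\Lambda^2\epsilon^2)\,2^{j(\sigma-\alpha)}
\qquad\text{for all }\sigma\ge0\,,
\end{equation}
with $C_\sigma$ locally bounded and independent of $\Lambda$.
Choosing $\Lambda$ large and then $\epsilon$ small closes the induction.

It follows that $u_j$ converges in $\cX^{3m}$ to a function $u$
with $\|u\|_{3m}\lesssim\epsilon$ and $u(0)=f$.
The right side of \eqref{defect} tends to zero in $\cY^0$, so $u$ solves \eqref{NLS}.
The Strichartz bound comes from \eqref{Str}. Finally, \eqref{lin1} gives
\[
\|v_j\|_{C_b(I;H^\sigma)}\lesssim\epsilon\,2^{j(\sigma+\delta/2-s_0)},
\]
which is summable for $\sigma=s_0-\delta$.

\smallskip\noindent\emph{Higher regularity.}
Let $f\in H^s$, and allow constants to depend on $f$.
Suppose that $\|v_j\|_\sigma\lesssim2^{j(\sigma-\alpha)}$ for all $\sigma\ge0$,
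with some $\alpha\ge3m+1$.
By \eqref{allsigma} this holds for $\alpha=3m+1$.
The first inequality in \eqref{quadratic} then holds for all $\sigma$.
Summing it at the level $\sigma=2\alpha-2m+1$, we get
$\|g_j\|_{\cY^\sigma}\lesssim2^{j(\sigma+2m-2\alpha)}$ for all $\sigma$.
By \eqref{lin2}, we may replace $\alpha$ by $\min(s-m,2\alpha-3m)$.
After finitely many steps we reach $\alpha=s-m$.
Then $f_j$ and $g_j$ are $O(2^{j(\sigma-s)})$ in $H^\sigma$ and $\cY^\sigma$,
and (ii) follows from \eqref{lin1} as before.

\smallskip\noindent\emph{Uniqueness and stability.}
The difference of two solutions satisfies $\cP(u-\tilde u)=0$, with the admissible operator
\[
Q=-\int_0^1\cN'\bigl(\theta u+(1-\theta)\tilde u\bigr)\,d\theta\,.
\]
If both solutions are those constructed above,
then $|Q|_m\le\varepsilon$ by \eqref{tame1}, and Theorem \ref{linear} gives (iii).
Suppose now that $\tilde u\in C(I;H^{s_0-1})$ agrees with $u$ at some time.
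On a short interval starting at that time, $\tilde u$ is small in $H^{s_0-1}$.
By the equation, its first $K$ time derivatives are small in $H^{s_0-1-2K}$.
So $|Q|_m\le\varepsilon$ on this interval, and $\tilde u=u$ there.
Uniqueness follows by continuity.
\end{proof}

We turn to the optimality of the loss.
Use horospherical coordinates $(r,z)\in\R\times\R^{n-1}$,
in which the metric is $dr^2+e^{2r}|dz|^2$.
The unit vector field $\partial_r$ has bounded covariant derivatives.

\begin{theorem}\label{loss}
Let $F=(\Re u)\,\partial_ru$ and $s\ge s_0$.
For all small $\epsilon>0$ and all $t_*>0$,
\[
\sup\bigl\{\,\|u(t)\|_{H^s}\bigm|f\in C_c^\infty(\Hn),\ \|f\|_{H^s}\le\epsilon,\ 0<t<t_*\bigr\}
=\infty\,.
\]
\end{theorem}

\begin{proof}
Let $\ell$ be large.
The tube $\{0\le r\le\ell,\ e^r|z|\le1\}$ and its unit neighborhood have volume $O(\ell)$.
So there is a real $\tilde f\in C_c^\infty$ with $\|\tilde f\|_{H^s}\le\epsilon/2$
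which equals the constant $a_0=c\,\epsilon\,\ell^{-1/2}$ on the tube,
with $c>0$ independent of $\ell$.
Take $\alpha\in C_c^\infty$, supported in $\{0<r<1,\ |z|\le e^{-\ell}\}$,
with $\int|\alpha|^2dr\,dz=1$. For $k$ large and $0\le t\le t_1=(\ell-1)/2k$, set
\[
\zeta(t)=e^{i(kr-k^2t)}\,e^{-\rho r-a_0kt}\,\alpha(r-2kt,z)\,.
\]
This function is supported in the tube.
Below, $\ell$ is fixed and $k\to\infty$. By Lemma \ref{oscillation},
\[
\|\zeta(t)\|_{H^{\pm s}}=k^{\pm s}\bigl(e^{-a_0kt}+o(1)\bigr).
\]
Let $u$ and $\tilde u$ be the solutions with data
$f=\tilde f+\frac i4\epsilon\,k^{-s}\zeta(0)$ and $\tilde f$.
Their difference $v$ satisfies $\cP v=0$ with
$Qv=-(\Re u)\,\partial_rv-(\Re v)\,\partial_r\tilde u$.
By Theorem \ref{WP}(iii), $\|v\|_{L^\infty_tL^2}=O(k^{1/2-s})$.

The adjoint $Q^*$ is $(\Re u)\,\partial_r$ plus a bounded operator.
Since $\partial_tu$ is bounded, $\Re u=a_0+O(1/k)$ on the support of $\zeta$.
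Moreover $e^{\rho r}\Delta e^{-\rho r}=\partial_r^2-\rho^2+e^{-2r}\Delta_z$.
Therefore $(i\partial_t+\Delta+Q^*)\zeta=O(1)$ in $L^2$, and
\[
\Re\langle v(t_1),i\zeta(t_1)\rangle=\tfrac14\,\epsilon\,k^{-s}+O(k^{-1/2-s})\,.
\]
By duality, $\|v(t_1)\|_{H^s}\ge\frac15\,\epsilon\,e^{a_0(\ell-1)/2}$ for $k$ large.
One of the solutions $u,\tilde u$ has at least half this norm at time $t_1<t_*$.
Finally $a_0\ell\to\infty$ as $\ell\to\infty$.
\end{proof}

\section{Scattering for NLS on $\Hn$}

The solutions were constructed in spaces that control Duhamel's integral
over the whole time axis. This gives their asymptotic behavior.

\begin{theorem}\label{scattering}
Let $0<\delta<1$ and $s\ge s_0$.
If $f\in H^s$ and $\|f\|_{H^{s_0}}$ is small enough, in terms of $F$ and $\delta$ only,
then there are $u_\pm\in H^{s-\delta}$ such that
\[
\|u(t)-e^{it\Delta}u_\pm\|_{H^{s-\delta}}\to0\quad\text{as}\quad t\to\pm\infty\,.
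\]
Moreover $\|u(t)\|_{L^\infty}\to0$.
\end{theorem}

\begin{proof}
Apply Theorem \ref{WP} with $\delta/2$.
Since $u\in Z^0$ on each half--line, the derivative of $U(-t)u(t)$ is integrable in $L^2$.
So this function converges in $L^2$ as $t\to\pm\infty$.
It is bounded in $H^{s-\delta/2}$, hence it converges in $H^{s-\delta}$.
The function $t\mapsto\|u(t)\|_{L^\infty}$ is Lipschitz and square integrable,
so it tends to zero.
\end{proof}

We end with a geometric application.
A submanifold of codimension two moves by the \emph{skew mean curvature flow}
if its normal velocity is its mean curvature vector,
rotated by $\pi/2$ in the oriented normal plane.
For small Sobolev perturbations of $\R^n\subset\R^{n+2}$ with $n\ge4$,
global regularity is due to Huang, Li \& Tataru \cite{HLT}.
Consider a totally geodesic $\Hn\subset\mathbb{H}^{n+2}$,
and identify $\mathbb{H}^{n+2}$ with $\Hn\times\mathbb{C}$ by the normal exponential map.

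\begin{corollary}
Let $n\ge2$. If $f$ is small in $H^{s_0}(\Hn)$,
the skew mean curvature flow starting from the graph of $f$ exists for all times.
It consists of graphs of functions $u(t)$ which tend uniformly to zero,
and $e^{-it(\Delta-n)}u(t)$ converges in $H^{s_0-1/2}$ as $t\to\pm\infty$.
\end{corollary}

\begin{proof}
The ambient metric is the warped product of the hyperbolic plane with $\Hn$,
with warping factor $\cosh|u|$.
Let $\pi$ be the orthogonal projection of the vertical plane $\mathbb{C}$
onto the normal plane of the graph.
It is an isomorphism depending smoothly on $(u,\nabla u)$.
The mean curvature vector is $\pi(h^{jk}\nabla_j\nabla_ku+G)$,
where $h$ is now the induced metric and $G=G(u,\nabla u)$ equals $-nu$ up to higher order terms.
So the flow reads
\[
\partial_tu=\mathcal J\,(h^{jk}\nabla_j\nabla_ku+G)\,,
\]
where $\mathcal J(u,\nabla u)$ is the rotation of the normal plane conjugated by $\pi$.
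We choose the orientation so that $\mathcal J(0,0)=i$.
As $\mathcal J^2=-1$, the real $2\times2$ matrix $\mathcal J$ has trace zero,
which means that its $\mathbb{C}$--linear part is purely imaginary.
Therefore $e^{int}u$ solves an equation of the form \eqref{NLS},
with $F$ smooth, at least quadratic and non--parabolic.
Theorems \ref{WP} and \ref{scattering} apply.
\end{proof}

\end{document}
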